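\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}

\title{Smoothing Mean Convex Cones by Radial Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
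Z.~Wang proved that each side of a minimizing hypercone is foliated by the dilations of a smooth minimizing hypersurface, and that a viscosity mean convex cone which is not minimizing contains a smooth mean convex self-expander asymptotic to it. We give a short proof of both theorems and of the resulting solution to a problem of Lawson. The proof rests on two a priori estimates for smooth radial graphs, and uses no regularity theory for singular minimal hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}

Singularities of area-minimizing hypersurfaces are modeled on minimizing hypercones, so it is natural to ask whether such a cone can be perturbed to a smooth hypersurface. For cones with an isolated singularity, Hardt and Simon \cite{HS85} showed that each side is foliated by the dilations of a smooth minimizing hypersurface. Wang \cite{Wan22} removed the assumption on the singular set. We reprove his theorem, including its one-sided version \cite[Theorems 1.1 and 5.2]{Wan22}. Throughout, a \emph{closed cone} is a dilation invariant set $E\subset\RR^{n+1}$, neither empty nor the whole space, which is the closure of its interior.

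\begin{Thm}\label{Thm_Min}
Let $E$ be a closed cone such that $\bC=\partial E$ is stationary and minimizing in $E$. Then $\Int E$ contains a smooth minimal hypersurface $S$, properly embedded in $\RR^{n+1}$ and at distance $1$ from the origin, which is a radial graph over $\Int E\cap\SSp^n$ and has $\bC$ as its tangent cone at infinity. Moreover, $S$ is minimizing in $E$, and it is minimizing in $\RR^{n+1}$ if $\bC$ is.
\end{Thm}

When the cone is not minimizing, the minimal leaf is replaced by a self-expander, that is, a hypersurface with $\vec H=x^\perp/2$. This is due to Ding \cite{Din20} for regular cones, after related work of Lin \cite{Lin87}, and to Wang in general \cite[Theorems 1.2 and 5.3]{Wan22}. As in Wang's Theorem 5.3, the interior of the cone is taken to be connected.

\begin{Thm}\label{Thm_Exp}
Let $E$ be a viscosity mean convex closed cone with connected interior, such that $\bC=\partial E$ is not minimizing in $E$. Then $\Int E$ contains a smooth, strictly mean convex self-expander $S$, properly embedded in $\RR^{n+1}$, which is a radial graph over $\Int E\cap\SSp^n$ and has $\bC$ as its tangent cone at infinity.

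Moreover, $S$ minimizes $\int e^{|x|^2/4}\,d\scH^n$ in $\Int E$, and the level set flow of $\RR^{n+1}\setminus\Int E$ at time $t>0$ is $\RR^{n+1}\setminus\sqrt t\,P$, where $P\subset E$ is the open set bounded by $S$.
\end{Thm}

Wang combined these two results to solve Lawson's problem \cite[Problem 5.7]{Bro86}.

\begin{Thm}\label{Thm_Lawson}
For each stable minimal hypercone $\bC\subset\RR^{n+1}$ and each $\epsilon>0$, some smooth hypersurface of positive mean curvature, properly embedded in $\BB_1$, has Hausdorff distance at most $\epsilon$ from $\bC\cap\BB_1$.
\end{Thm}

Bi and Zhu \cite{BZ26} recently gave another proof of Theorem \ref{Thm_Lawson}, by establishing a smoothing theorem formulated by Gromov \cite{Gro14}. For Theorems \ref{Thm_Min} and \ref{Thm_Exp} in this generality, Wang's is the only complete proof we know. He constructs possibly singular minimizers, and then excludes singularities by showing that positive supersolutions of the Jacobi equation blow up along them. This requires a multiplicity one theorem, Neumann--Sobolev and Harnack inequalities on singular stable hypersurfaces, and a spectral bound for their tangent cones. His proof also uses obstacle problems, the compactness and regularity theorems of Schoen--Simon and Wickramasekera, and Ilmanen's strong maximum principle.

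None of these tools is used here, and we do not reprove Wang's results on Jacobi fields. Our key ingredients are two estimates for a smooth minimal radial graph $\{e^{u(\omega)}\omega:\omega\in D\}$, where $D\subset\SSp^n$ and $u$ is constant on $\partial D$.
\begin{itemize}
\item If $\partial D$ is strictly mean convex, then $\sqrt{1+|\nabla u|^2}\le e^{n(u-\min u)}$ (Proposition \ref{Prop_Grad}).
\item If $K\subset D$ is compact and connected, then $\osc_K u$ is bounded in terms of $n$ and $\dist(K,\partial D)$ (Theorem \ref{Thm_Harnack}).
\end{itemize}
The first estimate does not see the geometry of $\partial D$, so it survives when $\partial D$ becomes singular. It replaces the regularity theory. The second replaces the strong maximum principle for singular hypersurfaces.

\subsection*{Sketch of the Proof}
Exhaust $\Omega=\Int E\cap\SSp^n$ by smooth mean convex domains, and solve for minimal radial graphs $u_j$ over them with zero boundary values. If $\min u_j\to-\infty$, the two estimates show that $u_j-\min u_j$ subconverges to a complete minimal graph over all of $\Omega$. Its dilations calibrate $E$, so $E$ is minimizing on its own side. Otherwise $u_j$ subconverges to a Lipschitz solution. For a stationary cone, the graph of this solution has less area than $\bC\cap\BB_1$, which proves Theorem \ref{Thm_Min}. In the setting of Theorem \ref{Thm_Exp}, the Lipschitz solution keeps the approximating self-expanders away from the origin, and the gradient estimate gives a smooth limit.

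Several ideas are borrowed. Approximating from inside and rescaling by the distance to the origin is the scheme of \cite{HS85,Wan22}. The gradient estimate is an instance of the $P$-function method of Payne and Philippin \cite{PP79}; see \cite{FV10} for mean convex domains, \cite{EL19} for translators and \cite{AX18} for manifolds. The Dirichlet problem for minimal radial graphs is treated more generally in \cite{GZ20}. Mean value inequalities for positive Jacobi fields appear in the maximum principles of \cite{Sim87,Ilm96}, and the classical Harnack inequality on minimizing boundaries is in \cite{BG72}. We have not seen Theorem \ref{Thm_Harnack} or its flux argument elsewhere.

\subsection*{Organization of the Paper}
Section \ref{Sec_Pre} fixes notation and lists the standard facts we quote. Sections \ref{Sec_Grad} and \ref{Sec_Harnack} prove the two estimates, and Section \ref{Sec_Pf} proves the three theorems. The smooth exhaustion is constructed in Appendix \ref{Sec_App}. We assume $n\ge2$, except in Remark \ref{Rem_n=1}, which treats curves.

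\section{Preliminaries}\label{Sec_Pre}

We write
\begin{itemize}
\item $\BB_s(x)$ for open balls in $\RR^{n+1}$, $\BB_s=\BB_s(\mathbf 0)$, and $\omega_n$ for the volume of the unit $n$-ball;
\item $x=r\omega$ for polar coordinates, and $C(D)=\{r\omega:r>0,\ \omega\in D\}$ for $D\subset\SSp^n$;
\item $\nabla$, $d\omega$ and $|\cdot|$ for the connection, volume element and volume on $\SSp^n$;
\item $\cP(Q;O)$ for the perimeter of $Q$ in an open set $O$, and $\partial^*Q$ for its reduced boundary.
\end{itemize}

\subsection{Basic facts}
A set $P$ of locally finite perimeter, or its boundary, is \emph{minimizing in $E$} if $\cP(P;\BB_R)\le\cP(Q;\BB_R)$ whenever $Q\subset E$ and $Q\Delta P\Subset\BB_R$. Its boundary is \emph{stationary} if the multiplicity one varifold of $\partial^*P$ is. Minimizing in $\RR^{n+1}$ implies stationary.

\begin{Def}
An open set $U$ is \emph{mean convex} if, for each smooth open $O\subset U$ and each $x\in\partial O\cap\partial U$, the mean curvature vector of $\partial O$ at $x$ vanishes or points into $O$. A closed cone is \emph{viscosity mean convex} if its interior is mean convex.
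\end{Def}

Components of a mean convex open set are mean convex. Besides classical elliptic theory \cite{GT01} and Alexandrov's theorem on second derivatives of concave functions, we use the following facts.
\begin{enumerate}[(F1)]
\item If $x$ is in the support of an integral $n$-varifold which is stationary in $\BB_s(x)$, then its mass in $\BB_s(x)$ is at least $\omega_ns^n$ \cite[\S17]{Sim83}.
\item The complement of the support of a stationary $n$-varifold is mean convex. This is the weak maximum principle against smooth barriers \cite[Theorem 1]{Whi10}.
\item On a smooth minimal hypersurface $S$, $\|f\|_{L^{n/(n-1)}}\le C(n)\|\nabla^Sf\|_{L^1}$ for $f\in C^1_c(S)$ \cite{MS73}.
\item Perimeter is lower semicontinuous in $L^1_{loc}$, and $\cP(A\cap B)+\cP(A\cup B)\le\cP(A)+\cP(B)$ in every open set \cite[Proposition 3.38]{AFP00}.
\item Let $K\subset\RR^{n+1}$ be compact and countably $\scH^n$-rectifiable. Suppose that a Radon measure $\mu\ll\scH^n$ and a constant $\gamma>0$ satisfy $\mu(\BB_s(x))\ge\gamma s^n$ for $x\in K$ and $s<1$. Then the $s$-neighborhood of $K$ has volume $(2\scH^n(K)+o(1))s$ as $s\to0$ \cite[Theorem 2.104]{AFP00}.
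\end{enumerate}

We need the divergence theorem on a singular cone in the following form; compare \cite{ACV08}.

\begin{Lem}\label{Lem_Div}
Let $E$ be a closed cone of locally finite perimeter with stationary boundary, and let $\Omega=\Int E\cap\SSp^n$. Then $\scH^n(\partial E\setminus\partial^*E)=0$, and each smooth vector field $Y$ on $\Omega$ with $|Y|\le1$ and $\Div Y\ge0$ satisfies
\[
\int_\Omega\Div Y\,d\omega\le n\,\cP(E;\BB_1).
\]
\end{Lem}

\begin{proof}
A ball centered on $\partial E$ meets both $\Int E$ and the open set $E^c$, so $\partial E$ is the support of $\mu=\scH^n\llcorner\partial^*E$. By (F1), $\mu$ has density at least $1$ on $\partial E$. It has density zero at $\scH^n$-a.e.\ point outside $\partial^*E$, which gives the first claim.

By (F5), the $s$-neighborhood of $\partial E$ in $\BB_1$ has volume at most $(2\cP(E;\BB_1)+o(1))s$. Its part outside $E$ has volume at least $(\cP(E;\BB_1)-o(1))s$, by lower semicontinuity of the total variation applied to $(1-\dist(\cdot,E)/s)_+$. Hence $f_s=\min\{\dist(\cdot,E^c)/s,1\}$ satisfies $\limsup_{s\to0}\int_{\BB_1}|Df_s|\le\cP(E;\BB_1)$. Integrating by parts on each sphere, first with $(f_s-\epsilon)_+$ in place of $f_s$, gives
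\[
\int_0^1r^{n-1}\int_\Omega f_s(r\omega)\Div Y\,d\omega\,dr\le\int_{\BB_1}|Df_s|.
\]
Now let $s\to0$.
\end{proof}

\subsection{Radial graphs}
For a smooth function $u$ on an open set $D\subset\SSp^n$, put
\[
S_u=\{e^{u(\omega)}\omega:\omega\in D\},\qquad P_u=\{r\omega:\omega\in D,\ r>e^{u(\omega)}\},
\]
\[
W=\sqrt{1+|\nabla u|^2},\qquad v=1/W,\qquad Z=v\nabla u .
\]
We identify functions on $D$ with functions on $S=S_u$. The unit normal pointing into $P_u$ is $\nu=v\omega-Z$, and the support function is $\phi=x\cdot\nu=e^uv>0$. The induced metric is $e^{2u}(g_{\SSp^n}+du^2)$, so
\begin{equation}\label{Equ_Metric}
d\scH^n=e^{nu}W\,d\omega,\qquad v|\nabla f|\le e^u|\nabla^Sf|\le|\nabla f|,\qquad e^u|\nabla^Su|\le1 .
\end{equation}
The dilations $\lambda S$ are the level sets $\{\tau=\lambda^2\}$ of $\tau=r^2e^{-2u}$ on $C(D)$. Their unit normal is the $0$-homogeneous extension of $\nu$, and $\Div\nu=(nv-\Div Z)/r$. Thus, for a constant $\kappa\ge0$, $S$ satisfies $\vec H=\kappa x^\perp$ exactly when
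\begin{equation}\tag{$\mathrm E_\kappa$}
\Div Z=(n+\kappa e^{2u})\,v .
\end{equation}
Two equivalent forms are
\begin{equation}\label{Equ_Forms}
a^{ij}u_{ij}=n+\kappa e^{2u}\quad\text{with }a^{ij}=\delta_{ij}-v^2u_iu_j,
\qquad\text{and}\qquad \Div\nu=-\kappa\,\frac{x\cdot\nu}{\tau}.
\end{equation}
Solutions have no interior maximum. If $u$ solves $(\mathrm E_\kappa)$ and $m\in\RR$, then $u-m$ solves $(\mathrm E_{\kappa e^{2m}})$. For $\kappa>0$ the graph is strictly mean convex, since $\vec H=\kappa\phi\nu$. For $\kappa=0$ it is minimal, $\nu$ is a calibration on $C(D)$, and $\Delta_S\phi=-|A_S|^2\phi\le0$.

Call $u$ \emph{proper} if $\{u\le t\}$ is compact for every $t$. In that case $S=\partial P_u$ is properly embedded in $\RR^{n+1}$, and $\lambda P_u$ increases to $C(D)$ as $\lambda\searrow0$. It follows that $\lambda S\to\partial C(D)$ locally in Hausdorff distance. Indeed, $\lambda S$ eventually misses each compact subset of $C(D)$, and eventually meets each segment joining a point of $C(D)$ to a point of $\partial C(D)$.

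\begin{Lem}[Mean value inequality]\label{Lem_MV}
Let $u$ solve $(\mathrm E_0)$, and suppose that $\{u\le s\}$ is compact for all $s<t$. Then for $0\le\alpha\le1$,
\[
e^{-nt}\int_{\{u<t\}}\phi^\alpha\,d\scH^n\le\int_{\{u<t\}}\phi^\alpha v\,d\omega .
\]
\end{Lem}

\begin{proof}
For $R<e^t$ let $\psi=\int_r^Rs(s^{-n}-R^{-n})\,ds$ on $S\cap\BB_R$, and $\psi=0$ elsewhere on $S$. Then $\psi\ge0$ is $C^{1,1}$ with compact support, and $\Delta_S\psi=n(R^{-n}-r^{-n}v^2)$ in $\BB_R$. Since $\phi^\alpha$ is superharmonic, $\int_S\phi^\alpha\Delta_S\psi\le0$. Use \eqref{Equ_Metric} and let $R\nearrow e^t$.
\end{proof}

\section{Gradient Estimate and the Dirichlet Problem}\label{Sec_Grad}

Call a smooth open set $D\subset\SSp^n$ \emph{admissible} if some $h\in C^\infty(\overline D)$ is negative in $D$, has $h=0$ and $\nabla h\ne0$ on $\partial D\neq\emptyset$, and satisfies
\begin{equation}\label{Equ_psh}
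\tr_\Pi\nabla^2h\ge1\qquad\text{for every $(n-1)$-plane }\Pi\subset T_\omega\SSp^n .
\end{equation}
In particular $\partial D$ is strictly mean convex.

\begin{Prop}[Gradient estimate]\label{Prop_Grad}
Let $D\subset\SSp^n$ have smooth, nonempty, strictly mean convex boundary, and let $b\ge0$ be a smooth function on $\RR$ with primitive $B$. If $u\in C^3(\overline D)$ solves $a^{ij}u_{ij}=b(u)$ and is constant on $\partial D$, then
\[
\log W\le B(u)-B(\min u).
\]
\end{Prop}

\begin{proof}
It suffices to show that $\nabla u=0$ at a maximum point of $\Psi=\log W-B(u)$. Suppose not, and choose an orthonormal frame there with $\nabla u=u_1e_1$ and $u_1>0$. The equation reads $v^2u_{11}+\sum_{l>1}u_{ll}=b$, and $\Psi_i=v^2u_1u_{1i}-bu_i$.

Suppose the point is on $\partial D$. By the maximum principle $u$ is largest on $\partial D$, so $e_1$ is the outward normal. Mean convexity gives $\sum_{l>1}u_{ll}>0$. Hence $\Psi_1=u_1(v^2u_{11}-b)<0$, which is impossible at a maximum.

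At an interior point, $\nabla\Psi=0$ gives $u_{11}=bW^2$ and $u_{1l}=0$ for $l>1$. Differentiating the equation in the direction $e_1$, and commuting derivatives on $\SSp^n$, we get
\[
a^{ij}u_{1ij}=b'u_1+2v^4u_1u_{11}^2+(n-1)u_1=(b'+2b^2+n-1)u_1 .
\]
Also $a^{ij}u_{ki}u_{kj}\ge v^2u_{11}^2=b^2W^2$, and $\nabla\log W=bu_1e_1$. Therefore
\begin{align*}
a^{ij}(\log W)_{ij}&=v^2a^{ij}(u_{ki}u_{kj}+u_1u_{1ij})-2a^{ij}(\log W)_i(\log W)_j\\
&\ge b^2+(b'+n-1)v^2u_1^2 .
\end{align*}
Since $a^{ij}B(u)_{ij}=b^2+b'v^2u_1^2$, we obtain $a^{ij}\Psi_{ij}\ge(n-1)v^2u_1^2>0$, a contradiction.
\end{proof}

\begin{Lem}\label{Lem_Dir}
Let $D$ be admissible, $\kappa\ge0$ and $T\in\RR$. Then $(\mathrm E_\kappa)$ has a solution $u\in C^\infty(\overline D)$ with $u=T$ on $\partial D$. If $\kappa>0$, then
\begin{equation}\label{Equ_Upper}
e^{u(\omega)}\dist(\omega,\partial C(D))\le\sqrt{n/\kappa}\qquad\text{for }\omega\in D.
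\end{equation}
\end{Lem}

\begin{proof}
Let $b(t)=n+\kappa e^{2t}$, and consider $a^{ij}u_{ij}=s\,b(u)$ with $u=T$ on $\partial D$, for $s\in[0,1]$. Every solution has $u\le T$. For any unit vector $e$ with $\nabla u=|\nabla u|e$, \eqref{Equ_psh} gives
\[
a^{ij}h_{ij}=v^2\Delta h+(1-v^2)\tr_{e^\perp}\nabla^2h\ge1 .
\]
So for $\Lambda>b(T)$, the function $u-\Lambda h$ has no interior minimum, and $u\ge T+\Lambda h$. Proposition \ref{Prop_Grad} now bounds $u$ in $C^1$, uniformly in $s$. The H\"older estimate for the gradient \cite[Theorem 13.2]{GT01} and Schauder theory bound the higher derivatives. The linearized operator is invertible because $b'\ge0$. The method of continuity, starting from $u\equiv T$ at $s=0$, gives the solution.

By \eqref{Equ_Forms} and homogeneity, $\tr_{\nu^\perp}D^2\tau=|D\tau|\Div\nu=-2\kappa$. If $\beta<\kappa/n$, then $\tau+\beta|x-\omega|^2$ has no interior minimum on a closed ball $\overline{\BB_\rho(\omega)}\subset C(D)$. Hence $e^{-2u(\omega)}=\tau(\omega)\ge\beta\rho^2$, which proves \eqref{Equ_Upper}.
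\end{proof}

Let $\Omega\subsetneq\SSp^n$ be a nonempty open set with $C(\Omega)$ mean convex. By Lemma \ref{Lem_Exh} there are admissible sets $\Omega_j\Subset\Omega$ which eventually contain each compact subset of $\Omega$. We use this notation from now on.

\begin{Cor*}[]\end{Cor*}
\begin{Lem}[Compactness]\label{Lem_Cpt}
Let $u_j\in C^\infty(\overline{\Omega_j})$ solve $(\mathrm E_{\kappa_j})$ with boundary value $T_j$, and extend $u_j$ by $T_j$ to $\SSp^n$. Suppose that $\kappa_j\to\kappa<\infty$, that $T_j\to T\in(-\infty,+\infty]$, and that $\min u_j$ is bounded. Then a subsequence converges pointwise to a continuous $u:\SSp^n\to(-\infty,T]$, with $u=T$ outside $\Omega$ and $\min u=\lim\min u_j$.

On $\Omega'=\Omega\cap\{u<\infty\}$ the convergence is locally smooth and $u$ solves $(\mathrm E_\kappa)$. If $T<\infty$, then $u$ is Lipschitz. If $T=\infty$, then $u$ is proper on $\Omega'\ne\emptyset$.
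\end{Lem}

\begin{proof}
By Proposition \ref{Prop_Grad}, for each $t$ the functions $\min\{u_j,t\}$ are uniformly Lipschitz on the whole sphere. Pass to a subsequence along which they converge uniformly for every $t$. Near a point of $\Omega'$ the $u_j$ are then bounded in $C^1$, and interior estimates give smooth convergence. The other assertions follow from the uniform convergence.
\end{proof}

\section{Harnack Inequality for Minimal Radial Graphs}\label{Sec_Harnack}

The following estimate will show that $\Omega'=\Omega$ for limits of minimal graphs over a connected $\Omega$.

\begin{Thm}\label{Thm_Harnack}
Let $D\subsetneq\SSp^n$ be open, and let $u\in C^\infty(D)\cap C(\overline D)$ solve $(\mathrm E_0)$ with $u=T$ on $\partial D$. If $K\subset D$ is compact and connected, and $\dist(K,\partial D)\ge\delta>0$, then $\osc_Ku\le C(n,\delta)$.
\end{Thm}

In this section, $c$ and $C$ are positive constants depending only on $n$ and $\delta$. Choose $\zeta,\tilde\zeta\in C_c^\infty(D;[0,1])$ with gradients bounded by $C$, such that $\zeta=1$ on the $\delta/4$-neighborhood of $K$ and $\tilde\zeta=1$ on $\spt\zeta$. Put
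\[
p=1-\tfrac1n,\qquad A_k=\spt\zeta\cap\{|u-k|\le1\},\qquad F=\Div(\zeta Z),\qquad \Phi(t)=\int_{\{u<t\}}F\,d\omega .
\]
Thus $\Phi(t)$ is the flux of $\zeta Z$ through the level $t$. We shall see that it is bounded below at most levels in $u(K)$, that it vanishes above $T$, and that it cannot fall to zero after staying large for a long time.

\begin{Lem}\label{Lem_Int}
For $0<\alpha\le p$ and $k\in\RR$,
\begin{equation}\label{Equ_Energy}
\int_{A_k}\big(\alpha\phi^\alpha W+|\nabla\phi^\alpha|\big)\,d\omega\le C\alpha\int_{\{u<k+2\}}e^{\alpha u}\,d\omega .
\end{equation}
Moreover,
\begin{equation}\label{Equ_lp}
\sum_{k\in\ZZ}|A_k|^p\le C .
\end{equation}
\end{Lem}

\begin{proof}
Replacing $u$ by $u-k$, we may take $k=0$. Let $I=\int_{\{u<2\}}e^{\alpha u}\,d\omega$. Since $u<T$ in $D$, Lemma \ref{Lem_MV} with $t=\min\{2,T\}$ gives $\int_{\{u<2\}}\phi^\alpha\,d\scH^n\le CI$.

Let $\eta=\tilde\zeta\,\chi(u)$, where $\chi\in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$. By \eqref{Equ_Metric}, $|\nabla^S\eta|\le C$. Multiply $\Delta_S\phi\le0$ by $\eta^2\phi^{\alpha-1}$ and integrate by parts. Since $1-\alpha\ge1/n$, this gives
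\[
\int_S\eta^2\phi^{\alpha-2}|\nabla^S\phi|^2\le4n^2\int_S\phi^\alpha|\nabla^S\eta|^2\le CI .
\]
By the Cauchy--Schwarz inequality, $\int_S\eta|\nabla^S\phi^\alpha|\le C\alpha I$. Together with \eqref{Equ_Metric}, these bounds prove \eqref{Equ_Energy}.

Now take $\alpha=p$ and apply (F3) to $\eta\phi^p$. As $\phi\,d\scH^n=e^{(n+1)u}d\omega$, we get $|A_0|^p\le CI$. For general $k$ this reads
\[
|A_k|^p\le C\int_{\{u<k+2\}}e^{p(u-k)}\,d\omega ,
\]
and summing the geometric series in $k$ proves \eqref{Equ_lp}.
\end{proof}

For $0\le f\in C_c^\infty(D)$ and a nonincreasing Lipschitz function $\chi$, integration by parts gives
\begin{equation}\label{Equ_Flux}
\int_D\chi(u)\Div(fZ)\,d\omega=-\int_D\chi'(u)f\,(W-v)\,d\omega\ge0 .
\end{equation}
By approximation, $\int_{\{u<t\}}\Div(fZ)\ge0$ for every $t$. Since $F=n\zeta v+\nabla\zeta\cdot Z$ is bounded by $C$ and supported in $\spt\zeta$, we have
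\begin{equation}\label{Equ_Phi}
0\le\Phi\le C,\qquad \Phi(t)=0\ \text{ for }t\ge T,\qquad \osc_{[k-1,k+1]}\Phi\le C|A_k| .
\end{equation}

\begin{Lem}\label{Lem_Drop}
For all $t\in\RR$ and $L\ge16$, we have $\Phi(t)\ge\inf_{[t-L,\,t-1]}\Phi-C/\log L$.
\end{Lem}

\begin{proof}
Let $0<\alpha\le1/2$. The choice $f=\zeta\phi^\alpha$ above gives
\[
\int_{\{u<t\}}F\phi^\alpha\,d\omega\ge-\int_{\{u<t\}}\zeta|\nabla\phi^\alpha|\,d\omega .
\]
Also $0\le e^{\alpha u}-\phi^\alpha=\phi^\alpha(W^\alpha-1)\le\alpha\phi^\alpha W$. Summing \eqref{Equ_Energy} over $k=t,t-1,t-2,\dots$, we obtain
\[
\int_{\{u<t\}}Fe^{\alpha(u-t)}\,d\omega\ge-C\alpha\int_Dye^{-\alpha y}\,d\omega,\qquad y=(t+3-u)_+ .
\]
By Fubini's theorem, the left side equals $\Phi(t)-\alpha\int_{-\infty}^te^{\alpha(s-t)}\Phi(s)\,ds$. As $\Phi\ge0$, it follows that
\[
\Phi(t)\ge(e^{-\alpha}-e^{-\alpha L})\inf_{[t-L,\,t-1]}\Phi-C\alpha\int_Dye^{-\alpha y}\,d\omega .
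\]
Since $\int_0^\infty ye^{-\alpha y}\,d\alpha\le1$, the last term has integral at most $C$ with respect to $d\alpha/\alpha$. So it is at most $C/\log L$ for some $\alpha\in[L^{-1/2},L^{-1/4}]$. For this $\alpha$ we also have $e^{-\alpha}-e^{-\alpha L}\ge1-C/\log L$, and the lemma follows from $\Phi\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Harnack}]
We first claim that, for integers $k_0$ and $L\ge16$,
\begin{equation}\label{Equ_Short}
\inf_{[k_0-L,\,k_0]}\Phi\le C(\log L)^{-1/n}.
\end{equation}
For integers $k\ge k_0$ let $m_k=\inf_{[k_0-L,\,k]}\Phi$, which vanishes for large $k$. By \eqref{Equ_Phi} and Lemma \ref{Lem_Drop},
\[
m_k-m_{k+1}\le C\min\{|A_k|,\,1/\log L\}\le C|A_k|^p(\log L)^{-1/n}.
\]
Summing in $k$ and using \eqref{Equ_lp} proves the claim.

Now let $k$ be an integer in the interval $u(K)$. Apply (F1) in a ball of radius $ce^k$ about a point of $S$ which lies over $K\cap\{u=k\}$. This gives $\int_{\{|u-k|<1\}}\zeta W\,d\omega\ge c_0$, with $c_0=c_0(n,\delta)>0$. Take $f=\zeta$ and $\chi(s)=\min\{2,(k+1-s)_+\}$ in \eqref{Equ_Flux} to get
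\[
\int_{k-1}^{k+1}\Phi(t)\,dt=\int_{\{|u-k|<1\}}\zeta\,(W-v)\,d\omega\ge c_0-|A_k| .
\]
By \eqref{Equ_Phi}, $\Phi\ge c_0/2-C|A_k|$ on $[k-1,k+1]$. Since $\sum_k|A_k|\le3|\SSp^n|$, all but at most $C$ of the integers $k\in u(K)$ have $\Phi\ge c_0/4$ on $[k-1,k+1]$. By \eqref{Equ_Short}, at most $C$ consecutive integers can have this property. Hence $u(K)$ has length at most $C$.
\end{proof}

\section{Proof of Main Theorem}\label{Sec_Pf}

We begin with an alternative for minimal graphs.

\begin{Prop}\label{Prop_Alt}
Let $\Omega\subsetneq\SSp^n$ be nonempty, open and connected, with $C(\Omega)$ mean convex. Then $(\mathrm E_0)$ has a solution $u$ on $\Omega$ of one of the following types:
\begin{enumerate}[(I)]
\item $u$ is proper and $\min u=0$;
\item $u$ is negative and Lipschitz, and $u\to0$ at $\partial\Omega$.
\end{enumerate}
\end{Prop}

\begin{proof}
Solve $(\mathrm E_0)$ on $\Omega_j$ with zero boundary values, and call the solution $u_j$. If $\min u_j$ is bounded, Lemma \ref{Lem_Cpt} gives a limit of type (II). It is negative because it has no interior maximum.

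Otherwise, pass to a subsequence with $\min u_j\to-\infty$ and apply Lemma \ref{Lem_Cpt} to $u_j-\min u_j$. The limit vanishes at some $\omega_0\in\Omega$. Every point of $\Omega$ is joined to $\omega_0$ by a compact arc in $\Omega$, so Theorem \ref{Thm_Harnack} shows that the limit is finite there. It is therefore of type (I).
\end{proof}

\begin{Lem}\label{Lem_Cal}
Let $u$ be a proper solution of $(\mathrm E_0)$ on $\Omega$, and let $U=C(\Omega)$ and $P=P_u$. Then for all $\lambda,R>0$,
\begin{equation}\label{Equ_Area}
\cP(\lambda P;\BB_R)\le R^n\int_\Omega v\,d\omega,\qquad \cP(U;\BB_R)\le R^n\int_\Omega v\,d\omega .
\end{equation}
Moreover, $\partial U$ has zero volume, and $\overline U$ is minimizing in $\overline U$.
\end{Lem}

\begin{proof}
The first inequality is Lemma \ref{Lem_MV} with $\alpha=0$, and the second follows as $\lambda\to0$. Since $\lambda S_u\to\partial U$, \eqref{Equ_Area} and (F1) show that at most $Cs^{-n}$ disjoint balls of radius $s<1$ can be centered on $\partial U\cap\BB_1$. So $\partial U$ has zero volume.

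Let $Q\subset\overline U$ with $\overline U\setminus Q\Subset\BB_R$, and take all perimeters in $\BB_R$. Since $\lambda P\setminus Q\Subset U\cap\BB_R$, the calibration $\nu$ gives $\cP(\lambda P)\le\cP(Q\cap\lambda P)$. By (F4), $\cP(Q\cup\lambda P)\le\cP(Q)$. Letting $\lambda\to0$ gives $\cP(\overline U)\le\cP(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Min}]
By (F2), $U=\Int E$ is mean convex. Apply Proposition \ref{Prop_Alt} on each of the components $\Omega^1,\Omega^2,\dots$ of $\Omega=U\cap\SSp^n$, obtaining solutions $u^i$. Put
\[
\Theta_i=\int_{\Omega^i}v\,d\omega,\qquad \theta_i=\sup_{\Omega^i}|Z|\in(0,1].
\]
Lemma \ref{Lem_Div}, applied to the field equal to $Z/\theta_i$ on $\Omega^i$, gives $\sum_i\Theta_i/\theta_i\le\cP(E;\BB_1)$.

Let $Q_i=C(\Omega^i)$ if $u^i$ is of type (I), and $Q_i=P_{u^i}$ if it is of type (II). Then $\cP(Q_i;\BB_1)\le\Theta_i$, by \eqref{Equ_Area} in the first case and by Lemma \ref{Lem_MV} in the second. The set $Q=\bigcup_iQ_i\subset E$ agrees with $U$ outside $\BB_1$. It has no perimeter on $\partial\BB_1$, because $\partial Q\cap\partial\BB_1$ lies in the $\scH^n$-null set $\partial E\cap\partial\BB_1$. Since $E$ is minimizing in $E$,
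\begin{equation}\label{Equ_Chain}
\sum_i\Theta_i/\theta_i\le\cP(E;\BB_1)\le\cP(Q;\BB_1)\le\sum_i\Theta_i<\infty .
\end{equation}
So every $\theta_i$ equals $1$. A Lipschitz solution has $\theta_i<1$, so every $u^i$ is of type (I).

Define $u=u^i+\log i$ on $\Omega^i$. This is a proper solution on $\Omega$ with $\min u=0$. Let $S=S_u$ and $P=P_u$. As $\lambda\to0$, we have $\lambda P\to E$ in $L^1_{loc}$ and $\lambda S\to\bC$ locally in Hausdorff distance. By \eqref{Equ_Area} and \eqref{Equ_Chain}, $\cP(\lambda P;\BB_R)\le\cP(E;\BB_R)$. Hence the perimeters converge too, and the tangent cone of $S$ at infinity is $\bC$ with multiplicity one.

Finally let $Q\Delta P\Subset\BB_R$ and $\lambda<1$, and take all perimeters in $\BB_R$. The set $Q\cap\lambda P$ differs from $P$ in a relatively compact subset of $U\cap\BB_R$. By calibration and (F4),
\[
\cP(P)\le\cP(Q\cap\lambda P)\le\cP(Q)+\cP(\lambda P)-\cP(Q\cup\lambda P).
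\]
Letting $\lambda\to0$ gives $\cP(P)\le\cP(Q)+\cP(E)-\cP(Q\cup E)$. If $Q\subset E$, or if $E$ is minimizing in $\RR^{n+1}$, the right side is at most $\cP(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Exp}]
Let $U=\Int E$, $\Omega=U\cap\SSp^n$ and $d=\dist(\cdot,U^c)$. By Lemma \ref{Lem_Cal}, $\Omega$ carries no solution of type (I). So it carries a solution $w$ of type (II).

Choose $T_j\to\infty$ so large that $e^{T_j}d>\sqrt{2n}$ on $\partial\Omega_j$. Let $u_j$ solve $(\mathrm E_{1/2})$ on $\Omega_j$ with boundary value $T_j$. By \eqref{Equ_Upper}, $u_j$ is bounded above at each point of $\Omega$.

Suppose that $m_j=\min u_j\to-\infty$ along a subsequence. The function $u_j-m_j$ solves $(\mathrm E_{\kappa_j})$ with $\kappa_j=e^{2m_j}/2\to0$. Lemma \ref{Lem_Cpt} then gives a proper solution $\hat u$ of $(\mathrm E_0)$ on a nonempty open set $\Omega'\subset\Omega$. As $w$ is bounded, $\hat u-w$ attains its minimum in $\Omega'$. By the classical strong maximum principle it is constant on a component of $\Omega'$. This is impossible, since $\hat u\to\infty$ at the boundary of that component.

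Thus $\min u_j$ is bounded, and Lemma \ref{Lem_Cpt} gives a proper solution $u$ of $(\mathrm E_{1/2})$ on all of $\Omega$. Its graph $S$ is a smooth, properly embedded, strictly mean convex self-expander. With $P=P_u$, we have $\lambda P\nearrow U$, and $\lambda S\to\bC$ locally in Hausdorff distance, as $\lambda\searrow0$. This proves the first assertion.

By \eqref{Equ_Forms},
\[
\Div\big(e^{|x|^2/4}\nu\big)=\tfrac12e^{|x|^2/4}(x\cdot\nu)(1-1/\tau),
\]
which is positive in $P$ and negative in $U\setminus\overline P$. The divergence theorem shows that $S$ minimizes $\int e^{|x|^2/4}\,d\scH^n$ among the boundaries of sets $Q$ with $Q\Delta P\Subset U$.

Recall from \cite{Whi95} that the level set flow $\{N_t\}_{t\ge0}$ of $U^c$ is the largest closed subset of spacetime, with $N_0=U^c$, which avoids every compact classical flow whose initial surface and boundary it avoids. The family $\RR^{n+1}\setminus\sqrt t\,P$, with $U^c$ at time $0$, is closed. It has this avoidance property by the classical maximum principle, since a first contact would occur on the smooth flow $\sqrt t\,S$ at a positive time. So it is contained in $N_t$.

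Conversely, comparison with shrinking spheres gives $d\le\sqrt{2nt}$ on $N_t$. By the choice of $T_j$, for each $\epsilon>0$ the boundary of the compact flow $t\mapsto\sqrt{t+\epsilon}\,\overline{S_{u_j}}$ avoids $N_t$, and this flow starts in $U$. Hence $N_t$ misses $\lambda S_{u_j}$ for every $\lambda>\sqrt t$. Each point of $\sqrt t\,P$ lies on such a hypersurface when $j$ is large. So $N_t=\RR^{n+1}\setminus\sqrt t\,P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Lawson}]
Let $U$ be the complement of the closure of $\bC$. If $\bC$ bounds a closed cone, one may take its interior instead. In either case $U=C(\Omega)$ is mean convex by (F2), and $\partial U=\overline{\bC}$.

Let $u_j$ solve $(\mathrm E_\kappa)$ on $\Omega_j$ with $\kappa=j$ and zero boundary values. Then $S_{u_j}$ is properly embedded in $\BB_1$ and has positive mean curvature. By \eqref{Equ_Upper}, each compact subset of $U$ is contained in $P_{u_j}\subset U$ for large $j$. So $S_{u_j}$ eventually misses each compact subset of $U$, and eventually meets each segment in $\BB_1$ from a point of $U$ to a point of $\partial U$. Hence $S_{u_j}\to\bC\cap\BB_1$ in Hausdorff distance.
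\end{proof}

\begin{Rem}\label{Rem_n=1}
For $n=1$, the cones in Theorems \ref{Thm_Min} and \ref{Thm_Lawson} are lines, and a parallel line or a large circular arc will do. In Theorem \ref{Thm_Exp}, $E$ is a sector of angle less than $\pi$. The equation $(\mathrm E_{1/2})$ has the first integral $\log W-u-e^{2u}/4$. So its even solution with $u(0)=m$ is proper on an interval of length
\[
2\int_0^\infty\Big(\exp\big(2s+\tfrac12e^{2m}(e^{2s}-1)\big)-1\Big)^{-1/2}ds ,
\]
which decreases continuously from $\pi$ to $0$ as $m$ runs through $\RR$. This gives $S$. The last two assertions follow as above, with truncations of the solutions for $m_j\searrow m$ in the role of $u_j$.
\end{Rem}

\appendix
\section{Smooth Mean Convex Exhaustion}\label{Sec_App}

The next lemma is a version of Oka's lemma for mean convex sets; compare \cite{HL13}, and the smoothing theorems in \cite{Gro14,BZ26}. Translations are used on viscosity barriers in a similar way in \cite{ISZ98}.

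\begin{Lem}\label{Lem_Exh}
Let $\Omega\subsetneq\SSp^n$ be a nonempty open set such that $U=C(\Omega)$ is mean convex. Then there are admissible sets $\Omega_j\Subset\Omega$ which eventually contain each compact subset of $\Omega$.
\end{Lem}

\begin{proof}
Let $d=\dist(\cdot,U^c)$. Since $d^2-|x|^2$ is concave, $d$ is locally semiconcave in $U$. By Alexandrov's theorem and homogeneity, it has a second order Taylor expansion at a.e.\ $x\in\Omega$. Fix such a point. Let $M=D^2d(x)$, let $\mathbf n=Dd(x)$, and let $y=x-d(x)\mathbf n$ be the nearest point of $U^c$. We claim that
\[
Mx=0,\qquad M\mathbf n=0,\qquad M\le I/d,\qquad \tr M\le0 .
\]
The first identity is homogeneity. The inequality $d\le|\cdot-y|$ gives $M\le(I-\mathbf n\otimes\mathbf n)/d$. Equality holds in the direction $\mathbf n$, because $d$ is linear on the segment from $y$ to $x$, and so $M\mathbf n=0$.

For the trace, let $\epsilon>0$ and $q(z)=\mathbf n\cdot z+\frac12(M-\epsilon I)(z,z)$. If $z$ is small and $q(z)>0$, then $d(x+z)>d(x)$, and therefore $y+z\in U$. So near $y$, the smooth set $y+\{q>0\}$ lies in $U$ and touches $\partial U$ at $y$. Its mean curvature vector there is $-(\tr M-n\epsilon)\mathbf n$. Mean convexity gives $\tr M\le n\epsilon$, proving the claim.

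Now restrict $d$ to the sphere, where $d\le1$. Its gradient $\nabla d=\mathbf n-d\,x$ lies in $\ker M$, and $|\nabla d|^2=1-d^2$. Its Hessian $N=M-d\,g_{\SSp^n}$ satisfies $N\le d^{-1}|\nabla d|^2g_{\SSp^n}$ and $\tr N\le-nd$. Since $N=0$ a.e.\ on $\{d=1\}$, that set is null. Thus $\xi=\nabla d/|\nabla d|$ is defined a.e., and $N\xi=-d\,\xi$.

Write the unit normal of an $(n-1)$-plane $\Pi\subset T_x\SSp^n$ as $\xi\cos\vartheta+e\sin\vartheta$, with $e$ a unit vector orthogonal to $\xi$. Then
\[
\tr_\Pi N=\cos^2\vartheta\,\tr_{\xi^\perp}N+\sin^2\vartheta\,\tr_{e^\perp}N\le-d+(n-2)\sin^2\vartheta\,\frac{|\nabla d|^2}{d}.
\]
The projection of $\nabla d$ to $\Pi$ has squared length $\sin^2\vartheta\,|\nabla d|^2$. Hence $h=d^{-n}$ satisfies, almost everywhere,
\[
\tr_\Pi\nabla^2h=nd^{-n-1}\Big((n+1)\sin^2\vartheta\,\frac{|\nabla d|^2}{d}-\tr_\Pi N\Big)\ge nd^{-n}\ge1 .
\]
The function $h$ is locally semiconvex and tends to $+\infty$ at $\partial\Omega$.

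Average the functions $h\circ g$ over $g\in SO(n+1)$, against a smooth probability density concentrated near the identity. This gives a smooth function $h_j$ near the compact set $\{h\le j+3\}$, with $|h_j-h|<1$ on that set. Second difference quotients of $h$ along great circles are locally bounded below, so Fatou's lemma shows that $h_j$ satisfies \eqref{Equ_psh}. Choose a regular value $c_j\in(j+1,j+2)$ of $h_j$. For large $j$, the set $\Omega_j=\{h<j+3\}\cap\{h_j<c_j\}$ is admissible, with defining function $h_j-c_j$, and it contains $\{h\le j\}$.
\end{proof}

\begin{thebibliography}{Wan22}

\bibitem[ACV08]{ACV08} L.~Ambrosio, A.~Colesanti and E.~Villa, \emph{Outer Minkowski content for some classes of closed sets}, Math. Ann. 342 (2008), 727--748.

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

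\bibitem[AX18]{AX18} B.~Andrews and C.~Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

\bibitem[BG72]{BG72} E.~Bombieri and E.~Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

\bibitem[Bro86]{Bro86} J.~E. Brothers (ed.), \emph{Some open problems in geometric measure theory and its applications}, Proc. Sympos. Pure Math. 44 (1986), 441--464.

\bibitem[BZ26]{BZ26} Y.~Bi and J.~Zhu, \emph{Curvature-free effects from volume growth and ends-counting and their applications}, arXiv:2605.12403.

\bibitem[Din20]{Din20} Q.~Ding, \emph{Minimal cones and self-expanding solutions for mean curvature flows}, Math. Ann. 376 (2020), 359--405.

\bibitem[EL19]{EL19} C.~Enache and R.~L\'opez, \emph{Minimum principles and a priori estimates for some translating soliton type problems}, arXiv:1912.07862.

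\bibitem[FV10]{FV10} A.~Farina and E.~Valdinoci, \emph{A pointwise gradient estimate in possibly unbounded domains with nonnegative mean curvature}, Adv. Math. 225 (2010), 2808--2827.

\bibitem[Gro14]{Gro14} M.~Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. 12 (2014), 923--951.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GZ20]{GZ20} Q.~Gao and H.~Zhou, \emph{The area minimizing problem in conformal cones}, arXiv:2001.06207.

\bibitem[HL13]{HL13} F.~R. Harvey and H.~B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013), 149--169.

\bibitem[HS85]{HS85} R.~Hardt and L.~Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem[Ilm96]{Ilm96} T.~Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

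\bibitem[ISZ98]{ISZ98} T.~Ilmanen, P.~Sternberg and W.~P. Ziemer, \emph{Equilibrium solutions to generalized motion by mean curvature}, J. Geom. Anal. 8 (1998), 845--858.

\bibitem[Lin87]{Lin87} F.-H. Lin, \emph{Approximation by smooth embedded hypersurfaces with positive mean curvature}, Bull. Austral. Math. Soc. 36 (1987), 197--208.

\bibitem[MS73]{MS73} J.~H. Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\RR^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem[PP79]{PP79} L.~E. Payne and G.~A. Philippin, \emph{Some maximum principles for nonlinear elliptic equations in divergence form with applications to capillary surfaces and to surfaces of constant mean curvature}, Nonlinear Anal. 3 (1979), 193--211.

\bibitem[Sim83]{Sim83} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[Sim87]{Sim87} L.~Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.

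\bibitem[Wan22]{Wan22} Z.~Wang, \emph{Mean convex smoothing of mean convex cones}, Geom. Funct. Anal. 34 (2024). Theorem numbers refer to arXiv:2202.07851.

\bibitem[Whi95]{Whi95} B.~White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. 3 (1995), 317--333.

\bibitem[Whi10]{Whi10} B.~White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\end{thebibliography}
\end{document}
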